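\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{op}[thm]{Open Problem}

\title{On separability in semigroups beyond the commutative case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Separability, residual finiteness, profinite topology, weakly noetherian semigroup, semigroup variety, Sch\"utzenberger group}

\begin{document}

\begin{abstract}
Miller, O'Reilly, Quick and Ru\v{s}kuc proved that, for a finitely generated commutative semigroup, complete separability, strong subsemigroup separability and weak subsemigroup separability are each equivalent to the finiteness of all $\gH$-classes.
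We determine all semigroup varieties in which this theorem holds, and all those in which it holds with $\gJ$-classes in place of $\gH$-classes.
The latter are exactly the varieties in which the three properties coincide for finitely generated members.
We also treat arbitrary semigroups with the ascending chain conditions on left and right ideals, assuming neither commutativity nor finite generation.
Such a semigroup is completely separable if and only if its $\gJ$-classes are finite, and if it is stable then its profinite topology is the disjoint union of those of its Sch\"utzenberger groups.
\end{abstract}

\maketitle

\section{Introduction}

A separability condition asks how much of an algebraic structure can be seen in its finite quotients.
An element $s$ of a semigroup $S$ is \emph{separated} from a subset $Y$ by a homomorphism $f$ to a finite semigroup if $f(s)\notin f(Y)$.
When every element can be separated from every other, $S$ is \emph{residually finite}.
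Following \cite{MOQR}, we call $S$ \emph{weakly subsemigroup separable}, \emph{strongly subsemigroup separable} or \emph{completely separable} if each element can be separated from, respectively, every finitely generated subsemigroup, every subsemigroup or every subset that does not contain it.

The last two properties were studied by Golubov \cite{Golubov}, and Kublanovski\u{\i} and Lesohin showed that they agree for finitely generated commutative semigroups; see \cite[Section 4]{MOQR}.
Miller, O'Reilly, Quick and Ru\v{s}kuc \cite[Theorem 4.3]{MOQR} proved that for such a semigroup all three properties agree, and hold precisely when every $\gH$-class is finite.
They also showed that neither hypothesis can simply be deleted.
Later work has dealt with direct products \cite{OQR} and with monoid acts \cite{MillerActs}, where the theorem is applied to acts over finitely generated commutative monoids.
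We are not aware of an earlier extension of the theorem to a wider class of semigroups.

Our aim is to find out how far the theorem extends, and we do this in two ways.
The first replaces both hypotheses by the ascending chain conditions on left and right ideals.
We show that a semigroup satisfying these is completely separable if and only if its $\gJ$-classes are finite, and that this happens if and only if it is strongly subsemigroup separable with finite subgroups.
This comes from a description of the profinite topology (Theorem \ref{thm:noeth}), which also characterises strong subsemigroup separability and residual finiteness.
The characterisation of residual finiteness contains both Mal'cev's theorem that finitely generated commutative semigroups are residually finite and the theorem of Gray and Ru\v{s}kuc \cite[Theorem 7.2]{GR} on semigroups with finitely many $\gH$-classes.

Weak subsemigroup separability is strictly weaker than the other two properties in that generality.
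Our second and main result (Theorem \ref{thm:main}) identifies all varieties in which the full equivalence survives.
For a variety containing the commutative semigroups, the answer is as follows.
The three properties coincide for its finitely generated members if and only if its nil-semigroups are locally finite and it satisfies
\[
y^nxy^n=xy^{2n}\qquad\text{or}\qquad y^nxy^n=y^{2n}x
\]
for some $n$, and they are then equivalent to the finiteness of all $\gJ$-classes.
One may replace $\gJ$ by $\gH$ exactly when the variety also satisfies $xy^n=y^nx$ for some $n$.
The remaining varieties are periodic, and for them the answer is a condition of restricted Burnside type.
No finite basis is assumed.

Two earlier circles of ideas are used.
The link between well quasi-orders and recognisable sets is due to Ehrenfeucht, Haussler and Rozenberg \cite{EHR} and to de Luca and Varricchio \cite{dLV}.
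Identities like those above, and the three-element semigroups which obstruct them, occur in the work of Kublanovski\u{\i} and Sapir on residual finiteness and word problems in varieties; see the survey \cite{KS}.

Section 2 collects the background, and Section 3 deals with chain conditions.
In Section 4 we state the main theorem and prove that its conditions are sufficient.
In Section 5 we construct counterexamples in all other varieties.

\section{Preliminaries}

We write $S^1$ for $S$ with an identity adjoined, and say that $a$ \emph{divides} $b$ if $b\in S^1aS^1$.
For Green's relations and principal factors we refer to \cite{Howie}.
A semigroup is \emph{stable} if $a\,\gJ\,ab$ implies $a\,\gR\,ab$ and $a\,\gJ\,ba$ implies $a\,\gL\,ba$.
For an $\gH$-class $H$, let $\Stab(H)=\{s\in S^1\mid Hs=H\}$.
The permutations of $H$ induced by $\Stab(H)$ form the \emph{Sch\"utzenberger group} $\Gamma(H)$.
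It acts regularly on $H$, and is isomorphic to $H$ if $H$ is a group.

The classes of the finite index congruences on $S$ form a basis of the \emph{profinite topology}, to which all topological terms refer.
Residual finiteness, weak subsemigroup separability, strong subsemigroup separability and complete separability say, respectively, that all points, all finitely generated subsemigroups, all subsemigroups and all subsets are closed.
Each of these implies the preceding one, and each passes to subsemigroups \cite[Propositions 2.1 and 2.3]{MOQR}.

A subset $X\subseteq S$ is \emph{recognisable} if it is a union of classes of a finite index congruence.
The recognisable sets are open and closed, and form a Boolean algebra.
An element $s$ is isolated if and only if $\{s\}$ is recognisable.
For $x\in S^1$ put
\[
x^{-1}X=\{v\in S^1\mid xv\in X\},\qquad Xx^{-1}=\{u\in S^1\mid ux\in X\}.
\]
By the Myhill--Nerode theorem, $X$ is recognisable if and only if there are only finitely many sets $x^{-1}X$, or equivalently only finitely many sets $Xx^{-1}$.
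In particular, an isolated element outside an ideal $I$ remains isolated in the Rees quotient $S/I$.
Also, an element with finitely many divisors is isolated, as one sees by factoring out its non-divisors.

A \emph{well quasi-order} is a quasi-order in which every infinite sequence has an infinite ascending subsequence.
Equivalently, the upward closed sets satisfy the ascending chain condition; equivalently, every subset $Y$ has a finite subset $Y_0$ such that each element of $Y$ lies above an element of $Y_0$.
By Dickson's Lemma, the componentwise order on $\N_0^k$ is an example.

A semigroup is \emph{weakly left noetherian} if it satisfies the ascending chain condition on left ideals.
This says that the relation $y\in S^1x$, read as `$y$ lies above $x$', is a well quasi-order on $S^1$.
\emph{Weakly right noetherian} semigroups are defined dually (see \cite{MillerNoeth}), and $S$ is \emph{weakly noetherian} if it has both properties.

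We shall use the following known results.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}
\item In a strongly subsemigroup separable semigroup, every non-group $\gH$-class is finite. A completely separable group is finite \textup{\cite[Proposition 3.2 and Lemma 2.4]{MOQR}}.
\item A subsemigroup with finite complement in a finitely generated semigroup is finitely generated \textup{\cite[Theorem 1.1]{Ruskuc}}.
\item A periodic simple or $0$-simple semigroup is completely simple or completely $0$-simple, and it is locally finite if its subgroups are \textup{\cite[Chapter 3]{Howie}, \cite[Lemma 6.12]{MOQR}}.
\item A residually finite group of finite exponent is locally finite \textup{\cite{Z}}.
\end{enumerate}
\end{prop}

\section{Weakly Noetherian Semigroups}

This section is devoted to the following theorem and its consequences.

\begin{thm}\label{thm:noeth}
Let $S$ be a weakly noetherian semigroup.
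\begin{enumerate}
\item Every $\gJ$-class is recognisable, and every element of a finite $\gJ$-class is isolated.
\item If $S$ is residually finite, then it is stable.
\item Suppose that $S$ is stable.
Then each $\gJ$-class contains only finitely many $\gH$-classes, and every $\gH$-class $H$ is recognisable.
For $h\in H$, the map $\gamma\mapsto h\gamma$ is a homeomorphism from $\Gamma(H)$, with its profinite topology, onto the subspace $H$ of $S$.
\end{enumerate}
\end{thm}

We need two lemmas, which we state under one-sided hypotheses for use in Section 4.
The argument for the first is that of de Luca and Varricchio \cite{dLV}.

\begin{lem}\label{lem:ideals}
Let $S$ be weakly left noetherian.
Suppose that there is a well quasi-order $\sqsubseteq$ on $S^1$ such that $x\sqsubseteq y$ implies $Ix^{-1}\subseteq Iy^{-1}$ for every ideal $I$ of $S$.
Then all ideals and all $\gJ$-classes of $S$ are recognisable.
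\end{lem}

\begin{proof}
Each non-empty set $Ix^{-1}$ is a left ideal of $S^1$.
If there were infinitely many, we could choose $x_1\sqsubseteq x_2\sqsubseteq\cdots$ with the sets $Ix_i^{-1}$ distinct, and these would form a strictly ascending chain.
Hence $I$ is recognisable.
A $\gJ$-class is either an ideal or the difference of two ideals.
\end{proof}

The second lemma allows us to cut a recognisable set into smaller ones.

\begin{lem}\label{lem:refine}
Let $S$ be weakly left noetherian and let $X\subseteq S$ be recognisable.
Let $\rho$ be an equivalence relation on $X$ with finitely many classes such that, for all $p\in S^1$,
\[
a\,\rho\,b\ \text{ and }\ pa,pb\in X\quad\Longrightarrow\quad pa\,\rho\,pb.
\]
Then every $\rho$-class is recognisable.
In particular, if $X$ is finite then its elements are isolated.
\end{lem}

\begin{proof}
For $x\in S^1$ define $f_x\colon x^{-1}X\to X/\rho$ by $f_x(v)=[xv]_\rho$.
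For a $\rho$-class $C$ we have $x^{-1}C=f_x^{-1}(C)$, so it suffices to show that there are only finitely many maps $f_x$.

Only finitely many sets occur as $x^{-1}X$.
Fix one of them, $D$, and let $Y=\{x\in S^1\mid x^{-1}X=D\}$.
There is a finite set $Y_0\subseteq Y$ with $Y\subseteq S^1Y_0$.
By hypothesis, each $p\in S^1$ induces a partial transformation $\lambda_p$ of $X/\rho$, which sends $[a]_\rho$ to $[pa]_\rho$ whenever $a,pa\in X$.
Let $x\in Y$ and write $x=py$ with $y\in Y_0$.
For every $v\in D$, both $yv$ and $pyv$ lie in $X$, and so $f_x=\lambda_p\circ f_y$.
There are finitely many choices for $y$, and finitely many partial transformations of $X/\rho$.
This proves the first assertion, and for the second we take $\rho$ to be equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
(1) Let $x\sqsubseteq y$ mean that $y\in xS^1$.
This is a well quasi-order satisfying the hypothesis of Lemma \ref{lem:ideals}, so the claim follows from the two lemmas.

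(2) Suppose that $s\,\gJ\,sb$.
Then $s=usv$ for some $u\in S^1$ and $v\in bS^1$.
Since $u^js=u^{j+1}sv$, the right ideals $u^jsS^1$ form an ascending chain.
Hence $u^{j+1}s=u^jsq$ for some $j$ and some $q\in S^1$, and so
\[
u^{j+1}svq=u^jsq=u^{j+1}s.
\]
Let $\sim$ be a finite index congruence, and choose $m>j$ with $u^m\sim u^{2m}$ (if $u=1$ these are equal).
Then $u^ms=u^{2m}sv^m\sim u^msv^m=s$, whence
\[
svq\sim u^msvq=u^ms\sim s.
\]
Residual finiteness gives $s=svq\in sbS^1$, that is, $s\,\gR\,sb$.
The other half of stability is dual.

(3) Let $J$ be a $\gJ$-class.
By stability, distinct $\gL$-classes in $J$ generate incomparable left ideals, so there are finitely many of them.
The same holds for $\gR$-classes, and therefore for $\gH$-classes.

Let $H\subseteq J$ be an $\gH$-class and let $L$ be its $\gL$-class.
Take a subgroup $N$ of finite index in $\Gamma(H)$, and let $M$ be its preimage in $\Stab(H)$.
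The sets $aM$ with $a\in H$ are the finitely many $N$-orbits on $H$.
If $H'$ is any $\gH$-class in $L$, Green's Lemma provides $p\in S^1$ such that left multiplication by $p$ is a bijection $H\to H'$, and this bijection carries $aM$ onto $(pa)M$.
Hence the sets $aM$ with $a\in L$ partition $L$ into finitely many blocks.
Let $\rho$ be the equivalence relation on $J$ whose classes are these blocks and the $\gL$-classes of $J$ other than $L$.

Suppose that $a\,\rho\,b$ and $pa,pb\in J$.
By stability, $pa\,\gL\,a\,\gL\,b\,\gL\,pb$.
If $a\notin L$, this already gives $pa\,\rho\,pb$.
If $a\in L$, then $b\in aM$, so $pb\in(pa)M$ and again $pa\,\rho\,pb$.
By (1) and Lemma \ref{lem:refine}, every set $h\gamma N$ with $\gamma\in\Gamma(H)$ is recognisable in $S$.
Thus $H$ is recognisable and the bijection $\gamma\mapsto h\gamma$ is open.

Finally, let $\sim$ be a finite index congruence on $S$.
The group $\Gamma(H)$ permutes the finitely many classes of the restriction of $\sim$ to $H$.
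The kernel $N$ of this action has finite index, and $h\gamma N\subseteq[h\gamma]_\sim$ for all $\gamma$.
So the bijection is continuous.
\end{proof}

\begin{cor}\label{cor:noeth}
Let $S$ be a weakly noetherian semigroup.
\begin{enumerate}
\item $S$ is residually finite if and only if it is stable and all its Sch\"utzenberger groups are residually finite.
\item $S$ is strongly subsemigroup separable if and only if it is stable, its non-group $\gH$-classes are finite, and its maximal subgroups are strongly subsemigroup separable.
\item The following are equivalent:
\begin{enumerate}
\item $S$ is completely separable;
\item $S$ is strongly subsemigroup separable and its subgroups are finite;
\item $S$ is stable and every $\gH$-class is finite;
\item every $\gJ$-class of $S$ is finite.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{proof}
If $S$ is stable, its $\gH$-classes partition it into open sets.
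So $T\subseteq S$ is closed if and only if each $T\cap H$ corresponds to a closed subset of $\Gamma(H)$.
Together with Theorem \ref{thm:noeth}(2), this gives (1).
It also gives the converse implication in (2): a finite $\gH$-class is discrete, and a subsemigroup meets a group $\gH$-class in a subsemigroup or not at all.
The direct implication follows from Theorem \ref{thm:noeth}(2) and Proposition \ref{prop:known}(1).

In (3), the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from Proposition \ref{prop:known}(1) and part (2), and (c)$\Rightarrow$(d)$\Rightarrow$(a) follow from Theorem \ref{thm:noeth}.
\end{proof}

\begin{rem}
Corollary \ref{cor:noeth} applies to semigroups with finitely many $\gH$-classes, and to every semigroup $S$ for which an algebra $K[S^1]$ over a field is left and right noetherian.
It also applies to finitely generated \emph{duo} semigroups, those in which $aS^1=S^1a$ for all $a$.
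Indeed, in a duo semigroup, inserting a generator into a word produces an element which is both a left and a right multiple of the original one, so Higman's Lemma \cite{Higman} gives the chain conditions.
As $\gH=\gJ$ in this case, a finitely generated duo semigroup is completely separable if and only if its $\gH$-classes are finite.
\end{rem}

The next three examples show the limits of Corollary \ref{cor:noeth}.

\begin{eg}
The bicyclic monoid is weakly noetherian and has trivial $\gH$-classes, but it is not residually finite.
So stability cannot be omitted from any of the three parts.
\end{eg}

\begin{eg}
One chain condition is not enough, even for finitely generated semigroups.
Let $F$ be the free monogenic inverse monoid.
It consists of the triples of integers $(l,r,k)$ with $l\leq0\leq r$ and $l\leq k\leq r$, with multiplication
\[
(l,r,k)(l',r',k')=\bigl(\min(l,k+l'),\ \max(r,k+r'),\ k+k'\bigr),
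\]
and is generated by $e=(0,0,0)$, $a=(0,1,1)$ and $b=(-1,0,-1)$.
Every element has finitely many divisors, and $g\in fF$ if and only if the interval $[l,r]$ of $g$ contains that of $f$.
Let $F_0$ consist of the triples with $l=0$; its complement is a right ideal.
Put $S=F\cup\{x_f\mid f\in F_0\}\cup\{0\}$, where $x_fg=x_{fg}$ if $g\in F$ and $fg\in F_0$, and all other products outside $F$ are $0$.

The semigroup $S$ is finitely generated, and it is weakly right noetherian by Dickson's Lemma.
Its non-zero elements have finitely many divisors, so they are isolated and all $\gJ$-classes are finite.
A subsemigroup either contains $0$ or lies in the recognisable set $F$, and in both cases it is closed.
However, any finite index congruence has $a^i\sim a^j$ for some $i<j$, and then $0=x_ea^ib^j\sim x_ea^jb^j\neq0$.
So $S$ is not completely separable.
\end{eg}

\begin{eg}
For stable weakly noetherian semigroups, weak subsemigroup separability is neither inherited by the Sch\"utzenberger groups nor implied by their having it.

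Let $C$ be the free commutative semigroup on $a,b$.
Form $C\cup\{x_i\mid i\in\mathbb{Z}\}\cup\{0\}$, with $x_ia=bx_i=x_{i+1}$, $x_ib=ax_i=x_{i-1}$ and $x_ix_j=0$.
This semigroup is finitely generated and duo, has trivial subgroups, and has $\mathbb{Z}$ as a Sch\"utzenberger group.
It is weakly subsemigroup separable by \cite[Proposition 5.8]{MOQR}, but $\mathbb{Z}$ is not.

Now let $G$ be the Grigorchuk group, a torsion group whose finitely generated subgroups are closed \cite{GW}.
D'Angeli and Rodaro \cite{DR} have shown that $G$ has finitely generated subgroups $A_1,A_2$ such that $A_1A_2$ is not closed.
In the Brandt semigroup $(\{1,2\}\times G\times\{1,2\})\cup\{0\}$, the subsemigroup generated by $\{1\}\times A_1\times\{1\}$, $(1,1_G,2)$ and $\{2\}\times A_2\times\{2\}$ is finitely generated.
It meets the $\gH$-class $\{1\}\times G\times\{2\}$ in $\{1\}\times A_1A_2\times\{2\}$, so it is not closed, by Theorem \ref{thm:noeth}(3).
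Thus the result of \cite{DR} gives negative answers to the two open problems in \cite[Section 6]{MOQR}.
\end{eg}

We do not know the answer to the following question, even for groups.

\begin{op}
Is every finitely generated, weakly noetherian, strongly subsemigroup separable semigroup completely separable?
\end{op}

\section{Finitely Generated Semigroups in Varieties}

A variety of semigroups is \emph{periodic} if it satisfies $x^m=x^{m+r}$ for some $m,r\in\N$.
Otherwise all its identities are \emph{balanced}, meaning that each letter occurs equally often on both sides, and it contains all commutative semigroups.
A \emph{nil-semigroup} is a semigroup with zero in which every element has a power equal to $0$.
We say that a variety has the \emph{Burnside property} if each of its finitely generated periodic members whose subgroups are all finite is itself finite.
We consider the identities
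\begin{align}
y^nxy^n&=xy^{2n},\tag{$L_n$}\\
y^nxy^n&=y^{2n}x,\tag{$R_n$}\\
xy^n&=y^nx.\tag{$C_n$}
\end{align}
Clearly $(C_n)$ implies $(L_n)$ and $(R_n)$, while $(L_n)$ and $(R_m)$ together imply $(C_{2mn})$.

Our main result is the following.

\begin{thm}\label{thm:main}
For a variety $\V$ of semigroups the following are equivalent:
\begin{enumerate}
\item every finitely generated weakly subsemigroup separable member of $\V$ is completely separable;
\item every finitely generated member of $\V$ with finite $\gJ$-classes is completely separable;
\item for each finitely generated $S\in\V$, complete separability, strong subsemigroup separability, weak subsemigroup separability and the finiteness of all $\gJ$-classes are equivalent;
\item $\V$ has the Burnside property, and either $\V$ is periodic or it satisfies $(L_n)$ or $(R_n)$ for some $n$.
\end{enumerate}
Moreover, \textup{(3)} holds with $\gH$ in place of $\gJ$ if and only if $\V$ has the Burnside property and either is periodic or satisfies $(C_n)$ for some $n$.
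\end{thm}

Here we prove that the stated conditions are sufficient; the proof is completed in Section 5.
The Burnside property implies that the nil-semigroups in $\V$ are locally finite.
So, up to duality, the non-periodic case is covered by the next proposition.

\begin{prop}\label{prop:suff}
Let $\V$ be a non-periodic variety which satisfies $(L_n)$ and whose nil-semigroups are locally finite.
For a finitely generated $S\in\V$ the following are equivalent:
\begin{enumerate}
\item $S$ is completely separable;
\item $S$ is strongly subsemigroup separable;
\item $S$ is weakly subsemigroup separable;
\item every subsemigroup of $S$ with at most two generators is closed;
\item every $\gJ$-class of $S$ is finite.
\end{enumerate}
If $\V$ satisfies $(C_n)$, they are also equivalent to every $\gH$-class being finite.
\end{prop}

Until this is proved, $\V$ and $S$ are as in its statement.
Let $z$ be an $n$th power in $S$, so that $zxz=xz^2$ for all $x\in S^1$.
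If $t=czd$ with $c,d\in S^1$, then $zxt=xcz^2d=xzt$.
Thus
\begin{equation}\label{eq:move}
xzt=zxt\qquad\text{whenever $x\in S^1$ and $z$ is an $n$th power dividing $t$.}
\end{equation}
In particular, left multiplications by $n$th powers dividing $t$ commute with one another on $S^1tS^1$.

\begin{lem}\label{lem:normal}
There are a finite set $Z\subseteq S$ of $n$th powers and a finite set $F\subseteq S$ such that $S$ is the union of the sets
\[
O_f=\{z_1^{\alpha_1}\cdots z_k^{\alpha_k}f\mid \alpha\in\N_0^k\}\qquad(f\in F),
\]
where $z_1,\dots,z_k$ are the elements of $Z$ which divide $f$.
In particular, if $S$ is periodic then it is finite.
\end{lem}

\begin{proof}
Let $X$ be a finite generating set for $S$.
The quotient of the free semigroup of $\V$ on $X$ by the ideal generated by all $2n$th powers is a finitely generated nil-semigroup, so it is finite.
The identities of $\V$ preserve length.
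Hence there is $\ell$ such that every word of length $\ell$ over $X$ is equal in $\V$ to a word $uy^{2n}v$ of the same length, where $y$ is non-empty.
By \eqref{eq:move}, $uy^{2n}v=y^n\cdot uy^nv$ in $S$.
Let $Z$ be the set of elements $y^n$, where $y$ is a non-empty word of length at most $\ell$.
Then every word of length at least $\ell$ is equal in $S$ to an element of $Z$ followed by a shorter non-empty word.
By induction, every element of $S$ is a product of elements of $Z$ followed by a non-empty word $c$ of length less than $\ell$.

In such a product, leave in place the last occurrence of each element of $Z$, and use \eqref{eq:move} to move all other occurrences to the front.
What was left in place is an element $f$ which is a product of distinct elements of $Z$ followed by $c$, and there are only finitely many such elements.
Every factor that was moved divides $f$, so these factors may be put in any order.
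\end{proof}

We abbreviate $z_1^{\alpha_1}\cdots z_k^{\alpha_k}$ to $z^\alpha$.
The following lemma is the source of finiteness for $\gJ$-classes.

\begin{lem}\label{lem:torsion}
Suppose that every subsemigroup of $S$ with at most two generators is closed.
If $z$ is an $n$th power dividing $t$, and $zt\,\gJ\,t$, then $z^rt=t$ for some $r\in\N$.
\end{lem}

\begin{proof}
Write $t=pztq$ with $p,q\in S^1$, and put $t_k=p^ktq^k$.
By \eqref{eq:move} we have $zt_{k+1}=p^k(pztq)q^k=t_k$, and so $z^kt_k=t$.
Given $k\geq1$ and a finite index congruence $\sim$, choose $m>k$ with $z^m\sim z^{2m}$.
Then
\[
t_k=z^mt_{k+m}\sim z^{2m}t_{k+m}=z^{m-k}t.
\]
Hence every $t_k$ lies in the closure of $\{z^it\mid i\in\N\}$.

If $t=z^c$ for some $c$, it follows that $t_c=z^d$ for some $d\in\N$, and then $t=z^ct_c=z^dt$.
So assume that $t\notin\langle z\rangle$.
We have $t_1\in\langle z,t\rangle$ and $t=zt_1$, so \eqref{eq:move} gives $t=z^it^jz^l$ with $i,j\geq1$ and $l\geq0$.
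If $l\geq1$, then $t=t'z$ for some $t'\in S$, and $tz=t'z^2=zt'z=zt$.
In all cases, therefore, we may write
\[
t=z^it^j\qquad\text{with } i,j\geq1.
\]
If $j=1$ we are done.

Let $j\geq2$, and put $e=z^it^{j-1}$ and $g=ze$.
Then $et=t$, and $te=t$ by \eqref{eq:move}, so $e^2=e$.
As $z$ divides $e$, further applications of \eqref{eq:move} give
\[
eg=ge=g,\qquad g^k=z^ke\quad(k\in\N),\qquad g^it^{j-1}=t^{j-1}g^i=e.
\]
Thus $g$ is a unit of the monoid $eSe$.
If $g^m\sim g^{2m}$ with $m\geq2$, then $g^{-1}\sim g^{m-1}$, so $g^{-1}$ lies in the closure of $\langle g\rangle$.
Hence $g^{-1}\in\langle g\rangle$, and $g^r=e$ for some $r\in\N$.
Finally, $z^rt=z^ret=g^rt=t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

(4)$\Rightarrow$(5).
Let $J$ be a $\gJ$-class.
By Lemma \ref{lem:normal}, it suffices to show that each $J\cap O_f$ is finite.
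The set $E=\{\alpha\in\N_0^k\mid z^\alpha f\in J\}$ has finitely many minimal elements.
Let $\alpha$ be one of them and put $t=z^\alpha f$.
Suppose that $\alpha+\beta\in E$.
If $\beta_i>0$, then $z_it$ is a multiple of $t$ and a divisor of $z^\beta t\in J$, so $z_it\in J$.
By Lemma \ref{lem:torsion}, $z_i^{r_i}t=t$ for some $r_i\in\N$ which does not depend on $\beta$.
Since the $z_i$ commute on $S^1tS^1$, there are only finitely many possibilities for $z^{\alpha+\beta}f=z^\beta t$.

(5)$\Rightarrow$(1).
Define a quasi-order on $S^1$ by
\[
x\sqsubseteq y\iff uy\in S^1ux\ \text{ for all }u\in S^1.
\]
By \eqref{eq:move}, $t\sqsubseteq zt$ whenever $z\in Z$ divides $t$.
So $\alpha\leq\beta$ implies $z^\alpha f\sqsubseteq z^\beta f$.
By Dickson's Lemma and Lemma \ref{lem:normal}, $\sqsubseteq$ is a well quasi-order.
Taking $u=1$ shows that $S$ is weakly left noetherian.
Moreover, $x\sqsubseteq y$ implies $Ix^{-1}\subseteq Iy^{-1}$ for every ideal $I$.
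By Lemma \ref{lem:ideals} the $\gJ$-classes are recognisable, and by Lemma \ref{lem:refine} their elements are isolated.

Now suppose that $\V$ satisfies $(C_n)$.
The proof that $S$ is weakly left noetherian did not use (5), and its dual also applies, so $S$ is weakly noetherian.
If $s=usv$, then $s=u^nsv^n=sv^nu^n=v^nu^ns$, which shows that $S$ is stable.
By Theorem \ref{thm:noeth}(3), its $\gJ$-classes are finite if its $\gH$-classes are.
\end{proof}

Condition (4) of Proposition \ref{prop:suff} cannot be weakened to one generator, even for commutative semigroups; see Example \ref{eg:H}.

For periodic varieties we use a standard maximality argument.

\begin{lem}\label{lem:justinf}
Let $S$ be an infinite, finitely generated, periodic semigroup whose subgroups are locally finite.
Then $S$ has an infinite homomorphic image $Q$ in which every non-zero element has finitely many divisors.
In particular, $Q$ is residually finite and its $\gJ$-classes are finite.
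\end{lem}

\begin{proof}
In this proof we count the empty set as an ideal, with $S/\emptyset=S$.
By Proposition \ref{prop:known}(2), the union of a chain of ideals with infinite complements has infinite complement.
So there is an ideal $I$ which is maximal subject to $S\setminus I$ being infinite.
Put $Q=S/I$.

Suppose that some $s\notin I$ has infinitely many divisors.
Its non-divisors form an ideal containing $I$, and this ideal equals $I$ by maximality.
Hence $K=S^1sS^1\cup I$ is the union of $I$ and the $\gJ$-class of $s$.
By maximality again, $K$ has finite complement, so $K/I$ is infinite and finitely generated.
But $K/I$ is a principal factor of $S$, so it is null, simple or $0$-simple.
By Proposition \ref{prop:known}(3) it is locally finite, a contradiction.
\end{proof}

\begin{prop}\label{prop:periodic}
Let $\V$ be a periodic variety with the Burnside property, and let $S\in\V$ be finitely generated.
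If $S$ is residually finite, or has finite $\gH$-classes, then $S$ is finite.
\end{prop}

\begin{proof}
If the $\gH$-classes are finite then so are the subgroups, and the Burnside property applies.
If $S$ is residually finite, its subgroups are locally finite by Proposition \ref{prop:known}(4).
Were $S$ infinite, the semigroup $Q$ of Lemma \ref{lem:justinf} would contradict the Burnside property.
\end{proof}

\section{The Remaining Varieties}

Let $P$ be the semigroup $\{e,p,0\}$ in which $e^2=e$, $pe=p$ and all other products are $0$.
Let $P'$ be its dual, on the same set.
These two semigroups detect our identities.

\begin{lem}\label{lem:P}
A non-periodic variety $\V$ satisfies $(L_n)$ for some $n$ if and only if $P\notin\V$.
Dually, it satisfies $(R_n)$ for some $n$ if and only if $P'\notin\V$.
\end{lem}

\begin{proof}
The substitution $x=p$, $y=e$ shows that $(L_n)$ fails in $P$.
Conversely, let $u=v$ be an identity of $\V$ which fails in $P$.
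A product in $P$ equals $e$ only when all its factors are $e$, and equals $p$ only when its first factor is $p$ and the others are $e$.
As $u=v$ is balanced, one side must begin with a letter $x$ which occurs exactly once and does not begin the other side.
Replacing all other letters by $y$ gives $xy^{k+l}=y^kxy^l$ with $k\geq1$ and $l\geq0$.
Iterating, $xy^{mk+j}=y^{mk}xy^j$ for all $m\geq1$ and $j\geq l$.
Now take $n=j=mk\geq l$.
\end{proof}

Most of our counterexamples have a common form.
Call a finitely generated semigroup $Q$ with zero an \emph{obstruction} if:
\begin{itemize}
\item its $\gJ$-classes are finite;
\item every non-zero element is isolated, but $0$ is not;
\item it has an ideal $N$ such that $Q\setminus N$ is empty or a subsemigroup, and for all $q\in N$ and $u\in Q$ there is $k\in\N$ with $u^kqu^k=0$.
\end{itemize}
Let $M$ be the commutative monoid $\{1,c,0\}$ with $c^2=0$.

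\begin{lem}\label{lem:obs}
An obstruction $Q$ is strongly subsemigroup separable but not completely separable.
The semigroup $Q\times M$ is finitely generated and weakly subsemigroup separable, but not strongly subsemigroup separable.
\end{lem}

\begin{proof}
Every subset of $Q$ containing $0$ is closed.
So is every subset of $Q\setminus N$, since this set is recognisable and consists of isolated points.
A subsemigroup which meets $N$ contains $0$, and the first assertion follows.

If $X$ generates $Q$, then $X\times M$ generates $Q\times M$.
Let $T\leq Q\times M$ be finitely generated, and put $T_m=\{q\mid(q,m)\in T\}$.
To prove that $T$ is closed, it suffices to show that $T_m$ is closed in $Q$ whenever $0\notin T_m$.
For $m\in\{0,1\}$ this holds because $T_m$ is empty or a subsemigroup.
Let $m=c$.
If $T_1$ is empty, then every element of $T$ with second coordinate $c$ is a generator, so $T_c$ is a finite set of isolated points.
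If $u\in T_1$, then $u^kT_cu^k\subseteq T_c$ for all $k$, so $T_c\subseteq Q\setminus N$.
In both cases $T_c$ is closed.

On the other hand, $((Q\setminus\{0\})\times\{c\})\cup(Q\times\{0\})$ is a subsemigroup not containing $(0,c)$.
If $\sim$ is a finite index congruence on $Q\times M$, then the relation $(q,c)\sim(q',c)$ is a finite index congruence on $Q$.
As $0$ is not isolated, $(0,c)\sim(q,c)$ for some $q\neq0$.
So this subsemigroup is not closed.
\end{proof}

\begin{prop}\label{prop:obs}
A variety $\V$ contains an obstruction if either:
\begin{enumerate}
\item it contains an infinite finitely generated nil-semigroup; or
\item it contains $P$, $P'$ and an infinite, finitely generated, completely separable semigroup $U$ with finite $\gJ$-classes.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Lemma \ref{lem:justinf} gives an infinite finitely generated nil-semigroup $Q\in\V$ with finite $\gJ$-classes whose non-zero elements are isolated.
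Suppose that $\{0\}$ is a class of a finite index congruence.
The quotient is a finite nil-semigroup, so all sufficiently long products in it are zero.
The same is then true in $Q$, which makes $Q$ finite.
Hence $0$ is not isolated, and we may take $N=Q$.

(2) Let $X$ be a finite generating set for $U$, and choose $a,b\in X$ such that $aUb$ is infinite.
Let $W$ be the subsemigroup of $U\times P\times P'$ generated by
\[
X\times\{e\}\times\{e\},\qquad(a,p,e),\qquad(b,e,p).
\]
It is completely separable, has finite $\gJ$-classes, and contains $aUb\times\{p\}\times\{p\}$.
For $A\subseteq aUb$, let $I_A$ be the union of $A\times\{p\}\times\{p\}$ and the set of elements of $W$ whose second or third coordinate is $0$.
Multiplication on the left annihilates $p$ in $P$, and multiplication on the right annihilates $p$ in $P'$.
Hence $I_A$ is an ideal.

There are uncountably many ideals $I_A$, whereas the finitely generated semigroup $W$ has only countably many recognisable subsets.
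Choose $A$ so that $I_A$ is not recognisable, and put $Q=W/I_A$.
Then $0$ is the only non-isolated element of $Q$, and the $\gJ$-classes are finite.
The complement $N$ of $U\times\{e\}\times\{e\}$ in $Q$ is an ideal, and $uqu=0$ for all $q\in N$ and $u\in Q$.
\end{proof}

One more example accounts for the difference between $\gH$ and $\gJ$.

\begin{eg}\label{eg:H}
Let $C$ be the free commutative semigroup on $a,b$, and let $S=C\cup\{x_i\mid i\in\mathbb{Z}\}\cup\{0\}$.
Let $C$ act on the right by $x_ia=x_{i+1}$ and $x_ib=x_{i-1}$, and let all other products outside $C$ be $0$.
Then $S$ is generated by $a,b,x_0$, and its $\gL$-classes, hence its $\gH$-classes, are trivial.
Any finite index congruence has $x_i\sim x_j$ for some $0\leq i<j$, and multiplying by $b^{i+1}$ gives $x_{-1}\sim x_{j-i-1}$.
Since $x_{-1}\notin\langle a,x_0\rangle$, the semigroup $S$ is not weakly subsemigroup separable.

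Every non-periodic variety containing $P$ contains $S$.
To see this, let $u=v$ be a balanced identity which holds in $P$.
The value of $u$ in $S$ is non-zero only if all its letters take values in $C$, or its first letter occurs once and takes a value $x_i$ while the others take values in $C$.
In the latter case $v$ begins with the same letter, because $u=v$ holds in $P$.
In both cases $v$ has the same value as $u$, and the claim follows by symmetry.

If instead we set $wx_i=x_iw$ for $w\in C$, we obtain a finitely generated commutative semigroup with an infinite $\gH$-class.
Its monogenic subsemigroups are finite or lie in $C$.
They are all closed, since the semigroup is residually finite and $C$ is a recognisable set of isolated points.
\end{eg}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:suff}, its dual and Proposition \ref{prop:periodic} give (4)$\Rightarrow$(3), as well as the sufficiency in the final assertion.
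Clearly (3) implies (1) and (2).
Suppose that (4) fails.
We find a finitely generated, weakly subsemigroup separable member of $\V$ which has finite $\gJ$-classes and is not completely separable, so that both (1) and (2) fail.
By Lemma \ref{lem:obs}, any obstruction will do.

\textbf{Case 1.} $\V$ is not periodic.
If $\V$ satisfies no $(L_n)$ and no $(R_n)$, then it contains $P$ and $P'$ by Lemma \ref{lem:P}, and Proposition \ref{prop:obs}(2) applies with $U=\N$.
Otherwise $\V$ lacks the Burnside property.
By Lemma \ref{lem:normal} or its dual, its nil-semigroups are not all locally finite, and Proposition \ref{prop:obs}(1) applies.

\textbf{Case 2.} $\V$ is periodic.
Then it lacks the Burnside property, so Lemma \ref{lem:justinf} gives an infinite finitely generated $Q\in\V$ whose non-zero elements have finitely many divisors.
By Proposition \ref{prop:obs}(1), we may assume that the nil-semigroups in $\V$ are locally finite.
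We first show that $P,P'\in\V$.

If $Q$ had only finitely many non-zero idempotents, the elements dividing none of them would form an ideal with finite complement.
By Proposition \ref{prop:known}(2), this ideal would be an infinite finitely generated nil-semigroup.
Hence infinitely many $\gJ$-classes of $Q$ contain idempotents.
Fix a finite generating set.
There are non-zero idempotents $f,f'$ in different $\gJ$-classes which are divisible by the same generators, and we may assume that $f'$ does not divide $f$.
As $f'$ is a product of divisors of $f$, the divisors of $f$ do not form a subsemigroup.

Suppose that the $\gJ$-class $J$ of $f$ is a subsemigroup, and let $a$ divide $f$, say $f=uav$.
Then $f=u(avf)$, so $avf\in J$.
For $s\in J$ we get $savf\in J$, and hence $sa\in J$.
Thus $fab\in J$ for any two divisors $a,b$ of $f$, so $ab$ divides $f$.
This contradiction shows that $J$ is not a subsemigroup.
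The principal factor $J\cup\{0\}$, which belongs to $\V$, is therefore a completely $0$-simple semigroup with a non-group $\gH$-class.
Take $q$ in this $\gH$-class and an idempotent $g$ with $g\,\gL\,q$.
Then $qg=q$ and $gq=q^2=0$, so $\{g,q,0\}\cong P$.
Dually, $P'\in\V$.

By Proposition \ref{prop:obs}(2), we may now assume that $\V$ contains no infinite, finitely generated, completely separable semigroup with finite $\gJ$-classes.
In particular, $Q$ is not completely separable, so it has a zero.
Let $T\leq Q$ be finitely generated.
If $0\in T$, then $T$ is closed.
If $0\notin T$, then every element of $T$ has finitely many divisors, so $T$ is completely separable with finite $\gJ$-classes.
It is therefore a finite set of isolated points of $Q$, and is again closed.
So $Q$ itself is the required semigroup.

Finally, suppose that (3) holds with $\gH$ in place of $\gJ$.
Then (1) holds, so $\V$ has the Burnside property.
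If $\V$ is not periodic, then Example \ref{eg:H} and its dual show that $P,P'\notin\V$.
By Lemma \ref{lem:P}, $\V$ satisfies some $(L_n)$ and some $(R_m)$, and hence $(C_{2mn})$.
\end{proof}

In Case 1 we always found an obstruction, and a non-periodic variety contains $M$.
With Lemma \ref{lem:obs}, this gives a dichotomy.

\begin{cor}
Let $\V$ be a variety containing all commutative semigroups.
If the nil-semigroups in $\V$ are locally finite and $\V$ satisfies some $(L_n)$ or $(R_n)$, then the three separability properties coincide for the finitely generated members of $\V$.
Otherwise no two of them coincide for these members.
\end{cor}

As an illustration, we settle the case of permutation identities.

\begin{cor}
Let $\pi$ be a non-trivial permutation of $\{1,\dots,k\}$, and let $\V$ be defined by $x_1\cdots x_k=x_{\pi(1)}\cdots x_{\pi(k)}$.
Then condition \textup{(3)} of Theorem \ref{thm:main} holds if and only if $\pi$ moves $1$ or $k$.
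It holds with $\gH$ in place of $\gJ$ if and only if $\pi$ moves both.
\end{cor}

\begin{proof}
Finitely generated periodic semigroups satisfying a permutation identity are finite \cite{RR}, so $\V$ has the Burnside property.
Also, $P\in\V$ if and only if $\pi(1)=1$, and $P'\in\V$ if and only if $\pi(k)=k$.
Now apply Lemma \ref{lem:P} and Theorem \ref{thm:main}.
\end{proof}

Thus the theorem of \cite{MOQR} holds word for word under the identity $xyz=zyx$, and it holds with $\gJ$ in place of $\gH$ under $xyz=yxz$.
Under $xyzt=xzyt$, no two of the three properties coincide.

\begin{rem}
For a variety given by finitely many identities, the conditions of Theorem \ref{thm:main} are decidable.
If the identities are balanced, one checks them in $P$ and $P'$, and applies Sapir's algorithm \cite{Sapir1} for the local finiteness of nil-semigroups.
If not, the variety is periodic.
By Lemma \ref{lem:justinf} and Proposition \ref{prop:periodic}, the Burnside property then says that its finitely generated residually finite members are finite.
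Equivalently, the orders of its finite members are bounded in terms of the number of generators, and this is decided by the algorithm of \cite{Sapir2}.
\end{rem}

\end{document}
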